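# Rigorous theory of mutual entrainment in an oscillator associative memory with scattered natural frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean field theory of oscillator associative memories with scattered natural frequencies is heuristic and covers only retrieval states. We give a rigorous theory for small loading rates $\alpha=p/N$ that also constrains spurious states. For bounded frequencies, every stable phase-locked state is a memory, and these states disappear at a sharp threshold $p=IN/\log N$ with explicit $I$. Beyond it, the least locking defect near a memory is $e^{-(I+o(1))/\alpha}$. Configurations with such a small defect obey the mean field equations up to errors exponentially small in $1/\alpha$. For Gaussian frequencies and extensive load, we prove that synchrony separates retrieval from spurious states.

---

A frustrated system driven away from equilibrium has no free energy, and few statements about its steady states have been proved. The oscillator associative memory with scattered natural frequencies is a basic example. We determine its stable entrained states at small load, without assuming replica symmetry, a Gaussian local field, or a single condensed pattern.

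The subject has two roots. Kuramoto [1] solved the entrainment of uniformly coupled oscillators, and Daido [2] found quasi-entrainment under frustrated couplings, which is still studied by mean field methods [3]. Separately, Cook [4] calculated the capacity of a memory made of identical oscillators. Aonishi, Kurata and Okada [5] joined these lines by the self-consistent signal-to-noise analysis (SCSNA) [6] and obtained order parameter equations for retrieval states. Their simulations suggested that synchrony reveals whether recall has succeeded.

Yamana, Shiino and Yoshioka [7] gave a related analysis and argued from it that an extensive load prevents complete synchronization. Noise and dilution were added in Refs. [8,9]. All these derivations are heuristic, and Refs. [5,9] treat spurious states only numerically. The rigorous capacity results known to us concern binary neurons [10] or oscillators of equal frequency [11,12].

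In this paper we prove three things. Frequency scatter destroys all spurious phase-locked states. Complete entrainment has a sharp capacity of order $N/\log N$, beyond which the equations of Ref. [5] hold to all orders in $\alpha$ for the best-locked configurations. Finally, the synchrony test proposed there is valid at extensive load.

We use the model of Ref. [5]. The pattern components $\xi_i^\mu$ ($i\le N$, $\mu\le p$) are independent and uniform on the unit circle. They form a matrix $\Xi$ with rows $\xi_i$, and the couplings are $\Xi\Xi^\dagger/N$. The natural frequencies $\omega_i$ are drawn independently from a symmetric law $g$. Put $s_i=e^{i\phi_i}$ and $\nu_i=\omega_i-N^{-1}\sum_j\omega_j$. In the frame rotating at the mean frequency,

$$\dot\phi_i=\nu_i+\operatorname{Im}(h_i\bar s_i),\qquad h=\Xi m,\qquad m=\Xi^\dagger s/N. \tag{1}$$

Here $m^\mu$ is the overlap with pattern $\mu$, and $\sum_i\dot\phi_i=0$. Equivalently, $\dot\phi=\nu-\nabla H$ with $H=-N\|m\|^2/2$. The Hessian of $H$ is

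$$\sum_i a_ix_i^2-\frac1N\|\Xi^\dagger(sx)\|^2,\qquad a_i=\operatorname{Re}(h_i\bar s_i), \tag{2}$$

where $x\in\mathbb R^N$ and $sx$ is the componentwise product.

A *locked state* is an equilibrium of (1), counted modulo global rotation. It is *stable* if (2) is nonnegative. Whenever $a_i>0$,

$$s_i=F(h_i,\nu_i-\dot\phi_i),\qquad F(h,\nu)=\frac{\sqrt{|h|^2-\nu^2}+i\nu}{\bar h}. \tag{3}$$

The *locking defect* of a configuration is $\Delta=N^{-1}\sum_i\Delta_i$, where $\Delta_i=\min(1,\dot\phi_i^2)$ if $a_i>0$ and $\Delta_i=1$ otherwise. The diagonal of (2) shows that $a_i\ge p/N$ in a stable locked state, so such a state has $\Delta=0$.

Define

$$X(r)=\int_{|\omega|\le r}\!g(d\omega)\sqrt{1-\omega^2/r^2},\qquad U(r)=\frac12\int_{|\omega|\le r}\frac{g(d\omega)}{\sqrt{r^2-\omega^2}},$$

and $X(h)=X(|h|)h/|h|$ for complex $h$. Let $Z$ be a complex Gaussian with $\mathbb E|Z|^2=1$. The equations of Ref. [5], for the overlap $u$ and the crosstalk variance $V$, read

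$$u=\mathbb E\,X(u+\sqrt VZ),\qquad V=\frac{\alpha}{\big[1-\mathbb E\,U(|u+\sqrt VZ|)\big]^2}. \tag{4}$$

For the first two theorems, the support of $g$ has a maximum $\gamma\in(0,\infty)$, and $X(r)>r$ for some $r>\gamma$. The latter holds whenever $\gamma<1/2$. On $[\gamma,\infty)$ the function $X$ is concave and $X'=2U-X/r$. Hence exactly one root $m_0\ge\gamma$ of $X(r)=r$ has $U\le1$, and it satisfies $m_0>\gamma$ and $U_0:=U(m_0)<1$. We set

$$I=(1-U_0)^2(m_0-\gamma)^2 .$$

A configuration is *$\varepsilon$-near pattern $\mu$* if $\|m-m_0e^{i\theta}\mathbf e_\mu\|\le\varepsilon$ for some $\theta$. "With high probability" (whp) refers to $N\to\infty$.

**Theorem 1.** For every $\varepsilon>0$ there is $\alpha_0>0$ such that, if $p\le\alpha_0N$, whp every stable locked state is $\varepsilon$-near a pattern.

**Theorem 2.** For every $\delta\in(0,I/10)$ there are $\varepsilon,\alpha_0,c>0$ such that the following hold whp when $\alpha=p/N\le\alpha_0$.

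(a) If $p\le(I-\delta)N/\log N$, a given pattern has exactly one stable locked state $\varepsilon$-near it, and this state is asymptotically stable. If $p\le(I-\delta)N/(2\log N)$, this holds for all patterns at once.

(b) If $p\ge(I+\delta)N/\log N$, then for every pattern the minimum of $\Delta$ over the configurations $\varepsilon$-near it satisfies
$$e^{-(I+\delta)/\alpha}\le\min\Delta\le e^{-(I-\delta)/\alpha}.$$

(c) Fix $\alpha>0$ and a pattern $\mu$. In every configuration $\varepsilon$-near it with $\Delta\le e^{-(I-\delta)/\alpha}$, the numbers $u=|m^\mu|$ and $V=\|m\|^2-u^2$ satisfy (4) up to additive errors $e^{-c/\alpha}$.

Together the theorems describe the stable locked states of the whole network. There are exactly $p$ of them for $p\le(I-\delta)N/(2\log N)$. All but $o(p)$ patterns keep their unique state up to $(I-\delta)N/\log N$. There are none for $(I+\delta)N/\log N\le p\le\alpha_0N$.

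These results connect with the earlier theories as follows. For finite $p$ we recover Kuramoto's overlap $m_0$. The unlocked fraction predicted in Ref. [5] is $\mathbb P(|u+\sqrt VZ|<|\omega|)$, and (b) shows that no configuration near a memory has a defect with a better exponent. Complete entrainment at a fixed small load is therefore a finite-size effect. As $\gamma\to0$ we have $I\to1/4$, whereas at $\gamma=0$ stable locked states exist at every load.

The derivation has three parts.

- A subharmonicity argument shows that a mixture of patterns cannot be both locked and stable.
- Near one pattern we solve a smoothed problem by the cavity method, in the rigorous form developed in Ref. [13].
- We remove whole sets of oscillators to show that the few weakly driven ones cannot help each other to lock.

We need two standard estimates. The symbols $\Xi_S$ and $\|\cdot\|_S$ denote restriction to the rows in $S$. Multiplying $s_i$ and $\xi_i$ by $\bar\xi_i^1$ gives the *gauge* $\xi_i^1=1$, in which the other entries remain independent and uniform.

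**Lemma 1.** Let $p\le\alpha N$, with $\alpha$ small and $\alpha\ge(\log N)^{-2}$. With failure probability $O(N^{-3})$, in either gauge:

(i) $\|\Xi\|^2\le(1+C\sqrt\alpha)N$, and $\|\Xi_S\|^2\le N\ell(|S|/N)$ for all $S$, where $\ell(b)=C[\alpha+b\log(e/b)]$.

(ii) For given bounded weights $c_i$, the matrices $N^{-1}\sum c_i\xi_i^\dagger\xi_i$ and $N^{-1}\sum c_i\xi_i^T\xi_i$ are within $C\sqrt\alpha$ of their means in operator norm.

Moreover:

(iii) Let $\Phi$ be bounded and Lipschitz, and let $\tau>0$. If $\alpha$ is small enough, whp the average $N^{-1}\sum_i\Phi(\xi_i\cdot m',\xi_i\cdot m,\nu_i)$ is within $\tau$ of $\mathbb E\Phi(\xi\cdot m',\xi\cdot m,\omega)$ for all $\|m\|,\|m'\|\le2$.

*Proof.* Parts (i) and (ii) follow from Bernstein's inequality on a net of the sphere [14, Sec. 4.6], with a union bound over $S$. For (iii), apply Hoeffding's inequality on a net of $(C/\tau)^{4p}$ pairs, and extend it by (i). ∎

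**Lemma 2.** Work in the gauge $\xi_i^1=1$. Consider $n$ pairs $(S,Y)$, where $S$ is a fixed set of $k$ rows and $Y\in\mathbb C^p$ is independent of these rows. If $Y^1=0$ and $0<\theta<1$, then

$$\mathbb P\big(\|\Xi Y\|_S^2>t\|Y\|^2\text{ for some pair}\big)\le n\,\theta^{-k}e^{-(1-\theta)t}. \tag{5}$$

For general $Y$, with failure probability $e^{-k}$, all pairs obey

$$\|\Xi Y\|_S^2\le C(k+\log n)\|Y\|^2. \tag{6}$$

*Proof.* Let $\|Y\|=1$ and $Y^1=0$. The Bessel bound $I_0(\lambda)\le e^{\lambda^2/4}$ gives $\mathbb Ee^{2\operatorname{Re}(\bar z\,\xi_i\cdot Y)}\le e^{|z|^2}$. Averaging over $z=\sqrt{1-\theta}\,Z$ gives $\mathbb Ee^{(1-\theta)|\xi_i\cdot Y|^2}\le1/\theta$, and (5) follows by Markov's inequality. For (6), take $\theta=1/2$ and treat the first coordinate separately. ∎

**Proof of Theorem 1.** In a stable locked state, insert $x_i=\operatorname{Re}(z\bar\xi_i^1s_i)/a_i$ with $|z|=1$ into (2). Put $A_z=N^{-1}\sum a_ix_i^2$. Keeping only the first component of $\Xi^\dagger(sx)$ gives $A_z\ge A_z^2$, so $A_z\le1$. Adding the cases $z=1$ and $z=i$ yields

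$$\frac1N\sum_i\frac1{2a_i}\le1. \tag{7}$$

This is a counterpart of the stability criterion known for uniform coupling [15].

Suppose that the theorem fails. Then there is a sequence of samples, with $N\to\infty$ and $p/N\to0$, each having a stable locked state that is not $\varepsilon$-near any pattern. We may assume that Lemma 1(iii) holds along it with vanishing error for a countable convergence-determining family of $\Phi$.

Order the $|m^\mu|$ decreasingly. Along a subsequence they converge to $r_1\ge r_2\ge\cdots$, and $\|m\|^2\to\sum r_k^2+Q$ with $Q\ge0$. By Lindeberg's theorem, the empirical law of $(h_i,\nu_i)$ converges to that of an independent pair $(h,\omega)$, with

$$h=\sum_kr_k\xi^k+\sqrt Q\,Z .$$

The convergence holds jointly with each $\xi^k$, once the phase of $m^k$ is absorbed in it.

Locking requires $|h_i|\ge|\nu_i|$, so $|h|\ge\gamma$ almost surely. This forces $Q=0$. The support of the $n$th partial sum contains a point of modulus $(r_1-r_2-\dots-r_n)_+$, and for large $n$ the remaining tail is small with positive probability. Hence

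$$r_1-\sum_{k\ge2}r_k\ge\gamma. \tag{8}$$

We pass to the limit in (1), (3) and (7), using the symmetry of $g$ and lower semicontinuity:

$$r_k=\mathbb E\operatorname{Re}[\bar\xi^kX(h)],\qquad \mathbb E\,U(|h|)\le1 .$$

Assume $r_2>0$. By (8), the disc of radius $r_2$ centered at $h-r_2\xi^2$ lies in $\{|z|\ge\gamma\}$. There the planar field $X$ has divergence $2U(|z|)$. Averaging over $\xi^2$ and using the divergence theorem, we obtain

$$1=\mathbb E\,[\text{mean of }U\text{ over the disc}].$$

On the other hand, for $r=|z|>|\omega|$,

$$\nabla^2(r^2-\omega^2)^{-1/2}=(r^2+2\omega^2)(r^2-\omega^2)^{-5/2}>0 .$$

For each $\omega$, the mean over the disc is thus strictly smaller than the mean over its boundary. (If the boundary touches $|z|=|\omega|$, the latter is infinite.) We get $1<\mathbb EU(|h|)\le1$, a contradiction.

Therefore $r_2=0$, $X(r_1)=r_1$ and $U(r_1)\le1$. So $r_1=m_0$, contrary to the choice of the sequence. ∎

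**Proof of Theorem 2.** We choose small constants $\eta,\kappa,\varepsilon,\alpha_0$, in this order. Constants $C$ may depend on $g,\delta,\eta$, but not on the later choices. In case (a), $\alpha$ will denote the stated upper bound on $p/N$.

We condition on the frequencies. Whp $|\nu_i|\le\gamma+\eta/2$ for all $i$, and the sample averages used below are within $N^{-1/3}$ of their means.

*Step 1: the smoothed problem.* Take $\mu=1$, use the gauge $\xi_i^1=1$, and rotate the phases so that $m^1>0$. Write $m=m_0\mathbf e_1+x$ with $x=(x_0,v)\in\mathbb R\times\mathbb C^{p-1}$, and let $\Pi$ be the orthogonal projection onto this real space. Then $h_i=m_0+w_i(x)$ with $w(x)=\Xi x$. Put $L=m_0-\gamma$.

With $a=\sqrt{|h|^2-\nu^2}$, differentiation gives

$$dF=\frac{iF\operatorname{Im}(\bar F\,dh)}{a}=\frac{dh-F^2\,d\bar h}{2a}. \tag{9}$$

This real-linear map is symmetric, so $F(m_0+w,\nu_i)$ is a gradient on $|w|<L-\eta$. Multiply its potential by a smooth cutoff and take the gradient again. We obtain a compactly supported field $f_i(w)$, with uniformly bounded derivatives, which equals $F(m_0+w,\nu_i)$ for $|w|\le L-2\eta$. Define

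$$G_S(x)=m_0\mathbf e_1+x-\frac1N\Pi\sum_{i\notin S}\bar\xi_if_i(w_i(x)),\qquad G=G_\emptyset .$$

Let $\Lambda x=(1-U_0)(2x_0,v)$. For $\|x\|,\|x'\|\le\varepsilon$ and $|S|\le\alpha N$, we claim that

$$\|G_S(x)-G_S(x')-\Lambda(x-x')\|\le\kappa\|x-x'\|. \tag{10}$$

At $h=m_0$ the coefficients of $dh$ and $d\bar h$ in (9) are $1/2a$ and $1/2a-F/m_0$. Their means are $U_0$ and $U_0-1$. By Lemma 1(ii), $G'(0)=\Lambda+O(\sqrt\alpha)$.

The nonlinear remainder of $f_i(w)-f_i(w')$ is at most $C\min(1,|w|+|w'|)|w-w'|$. At most $C\varepsilon N$ indices have $|w_i|+|w_i'|>\sqrt\varepsilon$. By Lemma 1(i), the remainder contributes at most $C(\sqrt\varepsilon+\sqrt{\ell(C\varepsilon)})\|x-x'\|$. Omitting $S$ contributes at most $C\ell\|x-x'\|$, where from now on $\ell=\ell(\alpha)$. This proves (10).

Whp $\|G(0)\|^2\le(1+\kappa)\alpha$, because its first component is $O(N^{-1/3})$ and the others are independent sub-Gaussian variables of variance $1/N$. Also $\|G_S(0)-G(0)\|\le\sqrt{\ell\alpha}$. By contraction, the equation $G_S(x)=z$ has a unique solution $x^S(z)$ in the $\varepsilon$-ball whenever $\|z\|\le\sqrt\alpha$, and

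$$x^S(0)=-\Lambda^{-1}G(0)+O(\kappa\sqrt\alpha),\qquad \|x^S(0)\|^2\le\frac{(1+\eta)\alpha}{(1-U_0)^2}. \tag{11}$$

On samples where there is no unique solution, set $x^S(z)=0$. Then $x^S(z)$ always depends only on $z$ and the rows outside $S$. Put $x^*=x^\emptyset(0)$ and $w^*=w(x^*)$.

*Step 2: few oscillators have exceptional fields.* Let $T=\{i:|w_i^*|>L-3\eta\}$. For $|S|=k\le\alpha N$ we have $\|G_S(x^*)\|\le C\sqrt{\ell k/N}$. So (10) and Lemma 1(i) give

$$\|w^*-w(x^S(0))\|_S\le C\ell\sqrt k .$$

If $S\subset T$, the $v$-part $Y$ of $x^S(0)$ therefore has $\|\Xi Y\|_S\ge(L-4\eta)\sqrt k$. Apply (5) with $\theta=\eta$ and $n\le(eN/k)^k$, and use (11). Apart from the failure probability of Step 1,

$$\mathbb P(|T|\ge k)\le\Big[\frac Nk\,e^{-(I-\delta/4)/\alpha}\Big]^k. \tag{12}$$

In case (a), taking $k=1$ shows that $T$ is empty whp. At the halved load the failure probability is $o(1/N)$, so $T$ is empty for all patterns at once. In case (b), $|T|<K:=\lceil Ne^{-(I-\delta/2)/\alpha}\rceil$, with failure probability $o(1/N)$.

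*Step 3: a configuration of small defect.* Let $m^*=m_0\mathbf e_1+x^*$, $h^*=\Xi m^*$ and $f_i^*=f_i(w_i^*)$. Then $\Xi^\dagger f^*/N=m^*+i\beta\mathbf e_1$ for some real $\beta$. Consequently

$$\sum_i\operatorname{Im}(h_i^*\bar f_i^*)=-N\beta(m_0+x_0^*).$$

The terms with $i\notin T$ equal $-\nu_i$, and $\sum_i\nu_i=0$. Hence $|\beta|\le C|T|/N$.

Choose $s_i=f_i^*$ for $i\notin T$ and $s_i=1$ for $i\in T$. Then $\|m-m^*\|^2\le C|T|/N$. For $i\notin T$ we have $\Delta_i\le C|h_i-h_i^*|^2$. Thus $N\Delta\le C|T|$, which is the upper bound in (b).

If $T$ is empty, this configuration is locked. Define the real-linear map $M$ on $\mathbb C^p$ by

$$M_iy=\operatorname{Im}(\bar s_i\,\xi_i\cdot y)/\sqrt{Na_i}.$$

The Hessian (2) is congruent to $1-MM^T$. By (9), the compression of $1-M^TM$ to the range of $\Pi$ is $G'(x^*)$, which is positive definite by (10). This range has real codimension one. The Hessian therefore has at most one nonpositive eigenvalue, which must be the zero mode of global rotation. The state is asymptotically stable.

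*Step 4: comparison with an arbitrary configuration.* Take any configuration that is $\varepsilon$-near pattern 1 and has $\Delta\le\alpha$. Put $q_i=s_i-f_i(w_i(x))$, so that $G(x)=\Pi\Xi^\dagger q/N$. Let

$$B=\{i:|w_i(x)|>L-2\eta\ \text{ or }\ \Delta_i>\eta^2/4\}.$$

We have $|q_i|\le C$ for all $i$, and (3) gives $\sum_{i\notin B}|q_i|^2\le CN\Delta$. Since $|B|\le C(\varepsilon^2+\Delta)N$, the number $\ell_B=\ell(|B|/N)$ is small. By (10),

$$\|x-x^*\|^2\le C(\ell_B|B|/N+\Delta).$$

Every $i\in B$ lies in $T$, or has $\Delta_i>\eta^2/4$, or has $|w_i(x)-w_i^*|>\eta$. By Lemma 1(i), the last kind number at most $CN\ell_B\|x-x^*\|^2$. Thus $|B|\le|T|+CN\Delta+C\ell_B^2|B|$, and so

$$|B|\le2|T|+CN\Delta,\qquad \|x-x^*\|^2\le C(|T|/N+\Delta). \tag{13}$$

For $T=\emptyset$ and $\Delta=0$ this gives $x=x^*$, which completes (a).

*Step 5: the lower bound in (b).* Fix a set $A$ of $\lfloor\kappa^2N\rfloor$ oscillators with $|\nu_i|\ge\gamma-\eta$. Define $\hat x=(0,\hat v)$ by

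$$\hat v^\mu=\frac1{(1-U_0)N}\sum_{j\notin A}\bar\xi_j^\mu F(m_0,\nu_j).$$

By Bernstein's inequality and (11), whp

$$\hat V:=\|\hat v\|^2=\frac{(1+O(\kappa))\alpha}{(1-U_0)^2},\qquad \max_\mu|\hat v^\mu|\le\frac{\log N}{\sqrt N},\qquad \|x^S(0)-\hat x\|\le C\kappa\sqrt\alpha .$$

Given $\hat v$, the variables $w_i(\hat x)$ with $i\in A$ are independent. Put $t=L+4\eta$ and tilt one of them by $e^{-\lambda\operatorname{Re}w}$, where $\lambda=2t/\hat V$. Since $\lambda\max|\hat v^\mu|\to0$, the logarithm of the normalizing factor is $(1+o(1))t^2/\hat V$. The tilted mean is $-t+o(1)$, and the tilted variance is at most $\hat V$. Chebyshev's inequality gives

$$\mathbb P\big(|w_i(\hat x)+t|\le\eta\big)\ge\tfrac12e^{-(t^2+2t\eta+o(1))/\hat V}\ge e^{-(I+\delta/8)/\alpha}.$$

Let $k=\lceil Ne^{-(I+\delta/4)/\alpha}\rceil$, which is at least a positive power of $N$. By the Chernoff bound there is a set $S\subset A$ of size $k$ on which $|m_0+w_i(\hat x)|\le\gamma-3\eta$.

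Suppose that a configuration $\varepsilon$-near the pattern has $N\Delta\le\eta^2k/2$. At least half of $S$ then has $|\dot\phi_i|\le\eta$, and hence $|h_i|\ge\gamma-2\eta$. Therefore

$$\|w(x)-w(\hat x)\|_S^2\ge\eta^2k/2. \tag{14}$$

We show that (14) is impossible. By (13), $|B|\le CK$. Round the $q_i$ with $i\in B\setminus S$ to numbers $\tilde q_i$ on a square grid of mesh $\sqrt{k/K}$, and put

$$z=N^{-1}\Pi\sum_{i\in B\setminus S}\bar\xi_i\tilde q_i.$$

The difference $G_S(x)-z$ consists of the terms $s_i$ in $S$, the terms $q_i$ outside $B\cup S$, and the rounding errors. Each part has norm at most $C\sqrt{k/N}$. By (10) and Lemma 1(i),

$$\|w(x)-w(x^S(z))\|_S^2\le C\ell k .$$

There are at most $e^{CK/\alpha}$ choices of $(S,B,\tilde q)$. For each fixed choice, $x^S(z)-x^S(0)$ is independent of the rows in $S$, and its squared norm is at most $CK/N$. Thus (6) gives, for all choices at once,

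$$\|w(x^S(z))-w(x^S(0))\|_S^2\le\frac{CK^2}{\alpha N}\le\frac{Ck}{\alpha}\,e^{-(I-2\delta)/\alpha}.$$

Likewise $x^S(0)-\hat x$ is independent of the rows in $S$ for every $S\subset A$. So (6) gives

$$\|w(x^S(0))-w(\hat x)\|_S^2\le C\kappa^2\alpha\,k\log(eN/k)\le C\kappa^2k .$$

For small $\kappa$ and $\alpha_0$, these three bounds contradict (14). Hence $\Delta>\eta^2k/2N\ge e^{-(I+\delta)/\alpha}$. All failure probabilities are $o(1/N)$, so (b) holds for all patterns at once.

*Step 6: the order parameter equations.* Now fix $\alpha$, and write $\varrho$ for any error of size $O(e^{-c/\alpha})$. By (13) it suffices to treat $u=m_0+x_0^*$ and $V=\|v^*\|^2$. Put

$$x^i=x^{\{i\}}(0),\quad y_i=w_i(x^i),\quad R_i=G_{\{i\}}'(x^i)^{-1},\quad R=G'(x^*)^{-1},\quad \Gamma=\frac{\operatorname{tr}R}{2N}.$$

The trace is the real trace. The matrices are symmetric and bounded, so $\Gamma=O(\alpha)$.

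Let $r_i(t)=R_i\Pi(\bar\xi_it)/N$ for bounded $t\in\mathbb C$. The matrix $R_i$ is independent of row $i$. The Hoeffding and Hanson–Wright inequalities [14,16] give, uniformly in $i$ whp,

$$\max_{j\ne i}|w_j(r_i(t))|=O(N^{-1/2}\log N),\qquad w_i(r_i(t))=\frac{\operatorname{tr}R_i}{2N}\,t+o(1).$$

Let $t_i$ be the fixed point of the contraction $t\mapsto f_i(y_i+w_i(r_i(t)))$. Expand $G_{\{i\}}$ about $x^i$. At the point $x^i+r_i(t_i)$ its linear term cancels the $i$th term of $G$, and the Taylor remainder has norm $O(\log N/N)$. By (10), $x^*$ lies within $O(\log N/N)$ of this point.

It follows that $w_j^*-w_j(x^i)=o(1)$ for $j\ne i$. Hence $R_i=G'_{\{i\}}(x^*)^{-1}+o(1)$ and $\operatorname{tr}R_i/2N=\Gamma+o(1)$, so that

$$w_i^*=y_i+\Gamma f_i^*+o(1). \tag{15}$$

For $i\notin T$ put $a_i^*=\operatorname{Re}(h_i^*\bar f_i^*)$. Subtracting the real multiple $\Gamma f_i^*$ from $h_i^*$ only lowers $a_i^*$ by $\Gamma$. So (3) and (15) give

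$$f_i^*=f_i(y_i)+o(1),\qquad a_i^*-\Gamma=\sqrt{|m_0+y_i|^2-\nu_i^2}+o(1). \tag{16}$$

Next we identify the empirical law of the $y_i$. Solve the smoothed problem with one pattern $\mu>1$ deleted. At that solution, the only nonzero component of $G$ is an average of $N$ conditionally independent, centered, bounded terms. By (10), $\max_\mu|v^{*\mu}|=O(\log N/\sqrt N)$.

Also, $x^i-x^{\{i,j\}}(0)$ is independent of row $i$ and has norm $O(N^{-1/2})$. Thus, given the other rows, $y_i$ and $y_j$ are asymptotically independent. By Lindeberg's theorem each is asymptotically distributed as $x_0^*+\sqrt VZ$. Chebyshev's inequality now lets us replace averages over $i$ of bounded Lipschitz functions of $(y_i,\nu_i)$ by averages over $Z$ and $\omega$.

The set $T$ contributes $\varrho$. Removing the cutoff from the Gaussian averages also costs $\varrho$, because $U(|h|)$ is locally integrable. Write $\bar U=\mathbb EU(|u+\sqrt VZ|)$.

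The first component of $G(x^*)=0$ now gives the first equation in (4). The other components give $V=N^{-1}\sum_i\operatorname{Re}[\overline{(w_i^*-x_0^*)}f_i^*]$. By (15), (16) and Gaussian integration by parts, this becomes

$$V=V\bar U+\Gamma+\varrho .$$

Finally, take the trace of $RG'(x^*)=1$. By (9), each $i\notin T$ enters $G'$ through a rank-one term. By the Sherman–Morrison formula it contributes $\Gamma/(a_i^*-\Gamma)+o(1)$ to $\operatorname{tr}R-(2p-1)$. Each $i\in T$ contributes $O(1)$. Using (16), we find

$$\Gamma=\alpha+\Gamma\bar U+\varrho .$$

Eliminating $\Gamma$ gives the second equation in (4). ∎

We now turn to Gaussian frequencies of standard deviation $\sigma$, the case simulated in Ref. [5]. Some oscillators must drift, so we measure asynchrony by $D=N^{-1}\sum_i\dot\phi_i^2$. Equation (1) gives the power balance

$$ND=\sum_i\nu_i\dot\phi_i-\dot H. \tag{17}$$

When the resultant frequencies exist, the long-time average of $D$ is thus their covariance with the natural frequencies. It vanishes exactly when all resultant frequencies coincide.

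**Theorem 3.** There are constants $\sigma_0,c,C>0$ with the following property. Let $\sigma\le\sigma_0$, let $0<\alpha\le1/2$ satisfy $\alpha\log(1/\alpha)\le c\sigma^2$, and let $p\le\alpha N$. Then whp, for all patterns and all initial conditions:

(a) $D\ge c\sigma^4$ at every instant at which $\max_\mu|m^\mu|^2\le\frac12\|m\|^2$.

(b) If $|m^\mu|\ge1-\sigma$ throughout $[0,t]$, the average of $D$ over $[0,t]$ is at most $C(\sigma^5+\sigma/t)$.

(c) If $|m^\mu(0)|\ge1-\sigma/20$, the hypothesis of (b) holds for all $t\le c\sigma^{-4}$.

Part (a) covers symmetric mixtures, glassy states and incoherent states alike. For small $\sigma$ and $t\gg\sigma^{-3}$, the bounds in (a) and (b) are separated.

*Proof of (a).* We first show that if $\|m\|=1$ and $\max|m^\mu|^2\le1/2$, then

$$\mathbb P(|\xi\cdot m|\le\tau)\ge c'\tau^2\qquad(0<\tau\le1). \tag{18}$$

Split $\xi\cdot m$ into at most 301 blocks. Each term with $|m^\mu|^2\ge1/300$ is a block by itself, and the others are grouped into blocks of variance below $1/150$.

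For a block $P$, let $Y=|P|^2-\mathbb E|P|^2$. We use a fourth-moment argument, as in Ref. [17]. Only the nine derangements of the four factors survive in $\mathbb EY^4$, and each contributes at most $(\mathbb EY^2)^2$. Since $\mathbb EY=0$, Hölder's inequality gives $\mathbb P(Y\ge0)\ge1/36$. By Markov's inequality, a grouped block has $\mathbb E|P|^2\le|P|^2\le1/2$ with probability at least $1/36-1/75$. So with probability bounded below, the block moduli $b_1\ge\dots\ge b_n$ satisfy

$$b_1^2\le b_2^2+\dots+b_n^2. \tag{19}$$

Given the moduli, the directions of the blocks are independent and uniform. Merge the two smallest blocks, requiring their angle to lie between $60^\circ$ and $90^\circ$. This has probability $1/6$, and the new squared modulus lies between $b_{n-1}^2+b_n^2$ and $3b_{n-1}^2$. For $n\ge5$, merging preserves (19). For $n=4$, it leaves three moduli that obey the triangle inequalities. For $n\le3$, (19) already implies them.

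The three bounded vectors can then close a triangle. If two of their directions lie within a small multiple of $\tau$ of the closing directions, the sum has modulus at most $\tau$. This proves (18).

Since $\|m\|\le2$, the set $\{\xi:|\operatorname{Re}\xi\cdot m|,|\operatorname{Im}\xi\cdot m|\le\sigma/4\}$ has probability at least $c''\sigma^2$ for every $m$ considered in (a). Each such set is an intersection of four half-spaces in $\mathbb R^{2p}$. The family therefore induces at most $\mathcal N=e^{CN\alpha\log(1/\alpha)}$ subsets of any $2N$ points.

The relative Vapnik–Chervonenkis inequality [18] concerns $n\le N$ independent samples with empirical law $\mathbb P_n$. It states that $\mathbb P-\mathbb P_n\le\tau\sqrt{\mathbb P}$ on all these sets, with failure probability at most $4\mathcal Ne^{-n\tau^2/4}$. Apply it with $\tau^2=c''\sigma^2/4$ to the rows with $|\nu_i|\ge\sigma$, of which whp there are $n\ge N/4$. For every such $m$, at least $c''\sigma^2N/8$ of these oscillators have $|h_i|\le\sigma/2$. Each of them has $|\dot\phi_i|\ge\sigma/2$, which proves (a).

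*Proof of (b).* Take $\mu=1$ and the gauge $\xi_i^1=1$. Write $m^1=ue^{i\vartheta}$, $\psi_i=\phi_i-\vartheta$ and $y_i=h_ie^{-i\vartheta}-u$, and let $m_\perp$ be the vector of the other overlaps. Then

$$\dot\psi_i=\nu_i-u\sin\psi_i+\operatorname{Im}(y_ie^{-i\psi_i})-\dot\vartheta .$$

By Lemma 1, $\|m_\perp\|^2\le C\sigma$. Also $\sum|e^{i\psi_i}-1|^2\le2\sigma N$. Hence $D\le C\sigma$ and $|\dot\vartheta|\le\sqrt D/u\le C\sqrt\sigma$.

If a fraction $b$ of the $|y_i|$ exceed $1/4$, Lemma 1(i) gives $b\le C\sigma\ell(b)$. Thus $b\le C\sigma\alpha+e^{-c/\sigma}$. The set $B$ on which $|y_i|>1/4$ or $|\nu_i|>1/4$ has a size bound of the same form. For Gaussian frequencies and fixed $b$, whp any $bN$ of the $\nu_i^2$ sum to at most $C\sigma^2Nb\log(e/b)$. Therefore $\sum_B\nu_i^2\le C\sigma^5N$.

Choose a continuous periodic function $\chi\ge0$ of mean one, supported in $[\pi/3,2\pi/3]$ modulo $2\pi$. With $\epsilon_i=\operatorname{sgn}\nu_i$, put

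$$W=\sum_i\nu_i\int_0^{\psi_i}[1-\chi(\epsilon_i\psi)]\,d\psi .$$

Each integral is periodic in $\psi_i$ and vanishes at $0$, so $|W|\le C\sigma^{3/2}N$. Since $\sum\nu_i=0$,

$$\sum_i\nu_i\dot\phi_i=\dot W+\sum_i|\nu_i|\,\chi(\epsilon_i\psi_i)\,\epsilon_i\dot\psi_i .$$

For $i\notin B$, on the support of $\chi$,

$$\epsilon_i\dot\psi_i\le\tfrac12+C\sqrt\sigma-\tfrac{\sqrt3}{2}u<0.$$

The terms in $B$ sum to at most $C(ND\sum_B\nu_i^2)^{1/2}$. Thus (17) gives

$$\frac{d}{dt}\frac{H-W}{N}\le-\frac D2+C\sigma^5. \tag{20}$$

While $u\ge1-\sigma$, the quantity $(H-W)/N$ varies by $O(\sigma)$. Integrating (20) proves (b).

*Proof of (c).* Suppose that $u$ first reaches $1-\sigma$. We bound $\|m_\perp\|=\|\Xi_\perp^\dagger e^{i\psi}\|/N$ at that time, where $\Xi_\perp$ omits the first column.

The constant vector contributes $O(\sqrt\alpha)$. At most $2\sqrt\sigma N$ indices have $|e^{i\psi_i}-1|>\sigma^{1/4}$. By Lemma 1(i), their part of $e^{i\psi}-1$ contributes $o(\sqrt\sigma)$ as $\sigma\to0$. On the remaining indices, replacing $e^{i\psi_i}-1$ by $i\sin\psi_i$ also costs $o(\sqrt\sigma)$.

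For real $x$, Lemma 1(ii) gives $\|\Xi_\perp^\dagger x\|^2\le(\frac12+C\sqrt\alpha)N\|x\|^2$. Hence $\|m_\perp\|^2\le(1+o(1))\sigma$, and $\|m\|^2\le1-\sigma/3$ for small $\sigma$. Initially $\|m\|^2\ge1-\sigma/10$. So $H/N$ has risen by more than $\sigma/10$, which by (20) takes a time longer than $c\sigma^{-4}$. ∎

Several questions remain open. Our constants $\alpha_0$ and $\sigma_0$ are not explicit, and we do not locate the retrieval boundary $\alpha_c(\sigma)$ calculated in Ref. [5]. Theorems 1 and 2 do not exclude attractors with drifting oscillators. Theorem 2(c) concerns configurations of small defect, and we have not shown that trajectories keep such a defect indefinitely. At extensive load, the retention of a memory is proved only for the time given in Theorem 3(c).

Whether synchrony carries information in the brain has long been debated [19]. In this model it provably does. For bounded frequencies and small load, stable complete locking certifies that a stored pattern has been recalled. For Gaussian frequencies, the degree of asynchrony separates recall from spurious activity at extensive load. Neither test requires the observer to know the stored patterns.
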